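\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\e}{\varepsilon}
\newcommand{\hW}{\widehat W}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{\textbf{Failure of Uniform Lipschitz Estimates for Homogenization of Uhlenbeck Systems in Periodic and Perforated Media}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In periodic homogenization, uniform Lipschitz estimates are known for linear elliptic systems and for uniformly elliptic nonlinear scalar equations. We prove that they are false for nonlinear systems, even under Uhlenbeck's structure condition, which makes every system with frozen coefficients regular. For all $p\ge64$ outside a locally finite set, they fail for the $p$-Laplace system itself in a periodically perforated domain of $\R^8$ with smooth separated holes, and also for the $p$-Laplace system with a smooth positive periodic weight. With smooth coefficients depending on $(x/\e,|\nabla u|)$, they fail in high dimension for strongly monotone Lipschitz operators, and for all growth exponents $p>1$ outside a locally finite set. The quenched Calder\'on--Zygmund estimates fail as well. In each case the effective system has a solution with unbounded gradient.

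\noindent\textbf{Key words.} homogenization; perforated domains; nonlinear elliptic systems; Uhlenbeck structure; large-scale Lipschitz estimates; singular minimizers.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Hypotheses and main results}

We ask whether the uniform regularity theory of periodic homogenization extends to nonlinear systems that are regular when their coefficients are frozen. Call $\omega\subset\R^d$ a \emph{regular reference domain} if it is open, connected and $1$-periodic, and its complement consists of compact holes with smooth boundaries whose mutual distances are bounded below. We allow $\omega=\R^d$. Write $B^\e_r=B_r\cap\e\omega$, and consider weak solutions $u_\e\in W^{1,p}(B_2^\e;\R^N)$, $1<p<\infty$, of
\begin{equation}\label{pde}
\left\{\begin{aligned}
\nabla\cdot A(x/\e,\nabla u_\e)&=0&&\text{in }B^\e_2,\\
A(x/\e,\nabla u_\e)\,\vec n&=0&&\text{on }B_2\cap\partial(\e\omega).
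\end{aligned}\right.
\end{equation}
We impose the following conditions.
\begin{enumerate}
\item \emph{Uhlenbeck structure.} For a scalar function $\phi(y,t)$ with $\phi(y,0)=\phi_t(y,0)=0$,
\begin{equation}\label{a1}
A(y,\xi)=\phi_t(y,|\xi|)\,\xi/|\xi|.
\end{equation}
\item \emph{Ellipticity and growth.} The function $\phi_t(y,\cdot)$ is locally absolutely continuous and, for some $\mu\ge1$,
\begin{equation}\label{a2}
\mu^{-1}t^{p-2}\le\phi_{tt}(y,t)\le\mu t^{p-2}.
\end{equation}
\item \emph{Periodicity.} The function $\phi(\cdot,t)$ is measurable and $1$-periodic.
\end{enumerate}
We call such a $\phi$ \emph{admissible}. The estimate in question is
\begin{equation}\label{est}
\Big(r^{-d}\int_{B^\e_r}|\nabla u_\e|^p\Big)^{1/p}
\le Cr^{-\beta}\Big(\int_{B^\e_1}|\nabla u_\e|^p\Big)^{1/p},
\qquad \e\le r\le\tfrac12 .
\end{equation}
For $\beta=0$ it is the interior Lipschitz estimate at large scales. Wang, Xu and Zhao \cite{WXZ} proved it in perforated domains for scalar monotone equations with $p=2$, and observed that their theory depends on the De Giorgi--Nash--Moser theorem. For systems, the classical substitute for that theorem is Uhlenbeck's \cite{U,DSV}: if $\omega=\R^d$ and $\phi$ does not depend on $y$, then \eqref{est} holds with $\beta=0$ for every $N$.

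We say that \eqref{est} \emph{fails} if no constant $C$ works for all $\e$, $r$ and all solutions. The constant is allowed to depend on $\omega$ and $\phi$ in any way. Failure for one $\beta>0$ implies failure for $\beta=0$. From now on $N=5$; adding zero components gives every $N\ge5$.

\begin{theorem}[the $p$-Laplace system]\label{T1}
Let $d=8$. There are a locally finite set $\mathcal E_1\subset[64,\infty)$ and numbers $\beta_p>0$, with $p\beta_p\to3$ as $p\to\infty$, such that for $p\in[64,\infty)\setminus\mathcal E_1$ and $0\le\beta<\beta_p$ the estimate \eqref{est} fails in each of the following cases:
\begin{itemize}
\item $A(y,\xi)=|\xi|^{p-2}\xi$, and $\omega$ is a suitable regular reference domain;
\item $\omega=\R^8$ and $A(y,\xi)=a(y)|\xi|^{p-2}\xi$, with a suitable smooth, positive, periodic scalar $a$.
\end{itemize}
\end{theorem}

\begin{theorem}[quadratic and general growth]\label{T2}
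There is a set $\mathcal E_2$, locally finite in $(1,\infty)$ and not containing $2$, with the following property. For each $p\in(1,\infty)\setminus\mathcal E_2$ there are a dimension $d$, numbers $\beta,T>0$ and a smooth periodic function $\Phi$ on $\R^d$ such that
\begin{equation}\label{form}
\phi(y,t)=t^p\,\Phi\big(y+T^{-1}(\log t)\,e_d\big)
\end{equation}
is admissible and \eqref{est} fails for $\omega=\R^d$.
\end{theorem}

The source of these examples is a singular minimizer. Identify $\R^8$ with $\HH^2$, where $\HH$ denotes the quaternions, and let
\[
h(x)=(|x_1|^2-|x_2|^2,\ 2x_1\bar x_2)\in\R\times\HH=\R^5
\]
be the Hopf map. Let $\mathcal P$ be the set of real $2$-planes spanned by the two columns of a matrix in $Sp(2)$, with its invariant probability measure $d\Pi$. Let $P_\Pi$ be the orthogonal projection onto $\Pi$.

\begin{theorem}[a singular minimizer]\label{T3}
For every $p\ge64$ there is $\alpha_p\in(1-8/p,1)$ such that $|x|^{\alpha_p}h(x/|x|)$ is a local minimizer of $\int W_p(\nabla u)$, where
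\begin{equation}\label{Wp}
W_p(\xi)=\int_{\mathcal P}|\xi P_\Pi|^p\,d\Pi .
\end{equation}
Moreover, $p(1-\alpha_p)\to3$ as $p\to\infty$.
\end{theorem}

\begin{remark}
By H\"older's inequality, the interior quenched Calder\'on--Zygmund estimate
\[
\bigg(\int_{B_{1/2}}\Big(\e^{-d}\int_{B_\e(x)\cap\e\omega}|\nabla u_\e|^p\Big)^{q/p}dx\bigg)^{1/q}
\le C\Big(\int_{B_1^\e}|\nabla u_\e|^p\Big)^{1/p}
\]
implies \eqref{est} with $\beta=d/q$. It therefore fails in our examples for large finite $q$. In Theorem \ref{T1} one can reach $q=3p$ when $p$ is large.
\end{remark}

\begin{remark}
For $p=2$, the operator in Theorem \ref{T2} is strongly monotone and Lipschitz in $\xi$, vanishes at $\xi=0$, and satisfies $|A(y,\xi)-A(y',\xi)|\le C|y-y'||\xi|$. These are the structure conditions of \cite{WXZ}. One can also make $A$ smooth at $\xi=0$, by using a cut-off in $t$ to replace $\phi_{tt}$ with $1$ for small $t$. This changes $A$ by a bounded amount. Fix $\e$ and a solution $u$ of the old system, and solve the new system with boundary data $e^{kT}u$. By strong monotonicity, the solution divided by $e^{kT}$ tends to $u$ in $H^1$ as the integer $k$ tends to infinity. Hence \eqref{est} still fails.
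\end{remark}

\begin{remark}
We do not claim that $d=8$ or $p=64$ is optimal. The dimension in Theorem \ref{T2} is not explicit. The sets $\mathcal E_1,\mathcal E_2$ come from the analytic Fredholm theorem and may be empty.
\end{remark}

\subsection{Related to the geometry of $\omega$}

A thin plate parallel to a plane $\Pi$ stores the energy $|\xi P_\Pi|^p$. Plates in many directions store the sum of these energies, and such a sum no longer has Uhlenbeck structure. Each plane of $\mathcal P$ sees the same angular stretching under $|x|^\alpha h(x/|x|)$. The most stretched planes are therefore those containing the radial direction, and for large $p$ they are by far the stiffest. The medium becomes stiff in the radial direction, which forces $\alpha<1$.

Two difficulties remain. First, a periodic medium only approximates \eqref{Wp}, and only in a topology that gives no control of second derivatives. We prove that the singularity is stable in this topology. The required nondegeneracy is obtained by analytic continuation from the Laplacian. Second, the stiffening mechanism needs a large exponent. For Theorem \ref{T2} we place it in series with a softening mechanism that has the same effect on the Hopf map, and we repeat the pair periodically in $\log|\xi|$.

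\subsection{Related to previous works and what is new}

Uniform Lipschitz estimates for linear periodic systems are due to Avellaneda and Lin \cite{AL}, and Russell \cite{R} treated linear elasticity in perforated domains. For nonlinear scalar equations with quadratic growth, see \cite{AS,AM,WXZ}. For scalar $p$-Laplace type equations, Koch and Sch\"affner \cite{KS} proved uniform $L^q$ gradient estimates for every finite $q$, and Lipschitz estimates in the nondegenerate case. Theorem \ref{T1} shows that their $L^q$ theorem does not extend to systems. For nonlinear systems, Neukamm and Sch\"affner \cite{NS} obtained Lipschitz estimates at small strains, and Fischer and Neukamm \cite{FN} used Uhlenbeck structure to secure small-scale regularity. We know of no earlier example in which homogenization of a system satisfying \eqref{a1} produces a non-Lipschitz solution.

Without a structure condition, singular minimizers go back to Ne\v cas \cite{Ne}; see also \cite{SY,MS}. The use of Hopf maps to build singular solutions is due to Lawson and Osserman \cite{LO}, and \v Sver\'ak and Yan \cite{SY} used equivariant homogeneous maps for convex functionals. Those integrands are chosen to fit the solution, whereas ours must arise from a cell problem. We also use classical tools: thin structures \cite{CS}, iterated homogenization \cite{BD}, and the Galerkin construction of the Browder--Skrypnik degree \cite{Br}. The new ingredients are the integrands \eqref{Wp} and \eqref{V}, the stability of their singularities, and their approximation by smooth media with exact symmetries.

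\subsection{Organization of the paper}

Section \ref{s2} states the facts we need about effective integrands and the Hopf map. Section \ref{s3} proves Theorem \ref{T3} and the stability lemma. Sections \ref{s4} and \ref{s5} prove Theorems \ref{T1} and \ref{T2}. The lemmas of Section \ref{s2} are proved in Section \ref{s6}.

\subsection{Notation}

\begin{enumerate}
\item We write $\lesssim$ for an inequality up to a constant independent of the parameters that tend to a limit. Matrices carry the Euclidean norm and the inner product $\xi:\eta$. The cell is $\mathbb T^d=\R^d/\Z^d$.
\item The unit sphere of $\R^8$ is $S$, and $\theta=x/|x|$. The tangential gradient $\nabla_Sv$ of $v:S\to\R^5$ is a $5\times8$ matrix. We set
\[
\kappa(\alpha)=7+(p-1)(\alpha-1).
\]
\item For $W$ on $\R^{5\times d}$ and $k\le d$, $W|_k(\xi)=W(\xi,0)$ is its restriction to the first $k$ columns. A \emph{minimizer of $W$} is a $W^{1,p}_{\rm loc}$ weak solution of $\nabla\cdot DW(\nabla u)=0$.
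\item Convergence of convex integrands means pointwise, or equivalently locally uniform, convergence. Gradients then converge wherever the limit is differentiable, and locally uniformly if the limit is $C^1$.
\end{enumerate}

\section{Preliminaries}\label{s2}

\subsection{Properties of effective integrands}

The effective integrand of $(\omega,\phi)$ is
\begin{equation}\label{cell}
\hW(\xi)=\min_{\chi\ \rm periodic}\int_{\mathbb T^d\cap\omega}\phi(y,|\xi+\nabla\chi|)\,dy .
\end{equation}
We use the homogenization theorem in the following form \cite[Chapters 14 and 19]{BD}, \cite{ACDP}. On each bounded Lipschitz set $U$, the energies $\int_{U\cap\e\omega}\phi(x/\e,|\nabla u|)$ $\Gamma$-converge in $L^p$ to $\int_U\hW(\nabla u)$ on $W^{1,p}(U;\R^5)$, and recovery sequences can be chosen to agree with their limit near $\partial U$.

\begin{lemma}[basic properties]\label{basic}
The function $\hW$ is $C^1$, strictly convex and comparable to $|\xi|^p$. It satisfies $\hW(R\xi g)=\hW(\xi)$ for $R\in O(5)$ and every rational orthogonal $g$ preserving $(\omega,\phi)$. If $\omega=\R^d$, the $\phi_j$ are admissible with a common $\mu$, and $\phi_j(y,\cdot)\to\phi(y,\cdot)$ for a.e.\ $y$, then $\hW_{\phi_j}\to\hW_\phi$.
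\end{lemma}

\begin{lemma}[a necessary condition]\label{transfer}
Let $d\ge8$. If $\hW|_8$ has a nonconstant minimizer on $\R^8$ that is homogeneous of degree $\alpha$, then \eqref{est} fails for every $\beta<1-\alpha$.
\end{lemma}

\subsection{The Hopf map}

Let $G\subset SO(8)$ be generated by $Sp(2)$, acting on the left, and by right multiplications by unit quaternions. This group is transitive on $S$ and preserves $\mathcal P$. Let $Q_\theta$ be the orthogonal projection onto the quaternionic line $\theta\HH$, and put
\[
\xi_\theta(b,c)=b\,h(\theta)\otimes\theta+c\,\nabla_Sh(\theta),\qquad b,c\in\R .
\]
The gradient of $|x|^\alpha h(\theta)$ is $|x|^{\alpha-1}\xi_\theta(\alpha,1)$.

\begin{lemma}[symmetries]\label{hopf}
There is a representation $\varrho:G\to SO(5)$ with $h(gx)=\varrho(g)h(x)$, and the following hold.
\begin{itemize}
\item[(a)] $\xi_\theta(b,c)^T\xi_\theta(b,c)=b^2\theta\otimes\theta+4c^2(I-Q_\theta)$. For $\Pi\in\mathcal P$,
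\begin{equation}\label{key}
|\xi_\theta(b,c)P_\Pi|^2=b^2|P_\Pi\theta|^2+4c^2 .
\end{equation}
\item[(b)] A matrix $\xi$ satisfies $\varrho(g)\xi g^{-1}=\xi$ for all $g\in G$ fixing $\theta$ if and only if $\xi=\xi_\theta(b,c)$ for some $b,c$.
\item[(c)] There is a finite group $\Gamma\subset G$ of rational matrices such that every harmonic homogeneous quadratic map $v:\R^8\to\R^5$ with $v(gx)=\varrho(g)v(x)$ for all $g\in\Gamma$ is a multiple of $h$.
\end{itemize}
\end{lemma}

We fix this group and the $\Gamma$-invariant lattice $\Lambda=\sum_{g\in\Gamma}g\Z^8\supset\Z^8$. Maps obeying the symmetry relation in (c) are called \emph{equivariant}.

\begin{definition}
The class $\mathcal W_p$ consists of the $C^1$, strictly convex, $p$-homogeneous functions $W$ on $\R^{5\times8}$ with $W(R\xi g)=W(\xi)$ for $R\in O(5)$ and $g\in\Gamma$. We call $W\in\mathcal W_p$ a \emph{model} if this invariance holds for all $g\in G$, and $W$ is real analytic with positive definite Hessian near every $\xi_\theta(b,1)$, $b>0$. For any $W$ invariant under $O(5)$ and $G$, put $\psi_W(b)=W(\xi_\theta(b,1))$; this does not depend on $\theta$.
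\end{definition}

\begin{lemma}[radial solutions]\label{radial}
For a model $W$, the equation
\begin{equation}\label{root}
\big(8+p(\alpha-1)\big)\psi_W'(\alpha)=p\,\psi_W(\alpha)
\end{equation}
has exactly one root $\alpha=\alpha(W)$ larger than $\max\{0,1-8/p\}$. The root is simple, $\kappa(\alpha)>0$, and $|x|^\alpha h(\theta)$ is a minimizer of $W$. Moreover,
\begin{equation}\label{crit}
\alpha(W)<1\quad\Longleftrightarrow\quad 8\psi_W'(1)>p\,\psi_W(1).
\end{equation}
\end{lemma}

\subsection{Operations on effective integrands}

Fix $p$ and $T>0$, and let $\omega=\R^d$. Consider admissible functions with
\begin{equation}\label{logper}
\phi(y,e^Tt)=e^{pT}\phi(y,t).
\end{equation}
Let $\cR_k$ be the set of all finite limits of restrictions $\hW_\phi|_k$, where $\phi$ satisfies \eqref{logper} and the dimension $d\ge k$ and the constant $\mu$ may vary. Restriction maps $\cR_{k+l}$ into $\cR_k$.

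\begin{lemma}[closure properties]\label{closure}
\leavevmode
\begin{itemize}
\item[(a)] $\cR_k$ is a closed convex cone.
\item[(b)] If $W\in\cR_k$ is positive away from $0$ and $E\subset\R^k$ is a subspace, then $\xi\mapsto\min_{z\in\R^5\otimes E}W(\xi+z)$ belongs to $\cR_k$.
\item[(c)] If $\phi(t)$ is admissible, independent of $y$ and satisfies \eqref{logper}, then $\xi\mapsto\phi(|\xi B|)$ belongs to $\cR_k$ for every matrix $B$ with $k$ rows.
\item[(d)] If $W\in\cR_8$, then
\[
W^\sharp(\xi)=\frac1{|\Gamma|}\sum_{g\in\Gamma}\int_0^1e^{-pT\tau}W(e^{T\tau}\xi g)\,d\tau
\]
is a limit of functions $\hW_\phi|_8\in\mathcal W_p$, where each $\phi$ is admissible and has the form \eqref{form} with $\Phi$ smooth.
\end{itemize}
\end{lemma}

\section{Singular solutions of effective systems}\label{s3}

\subsection{The proof of Theorem \ref{T3}}

Transitivity of $G$ gives $\int P_\Pi\,d\Pi=I/4$, so $W_2=|\xi|^2/4$. Together with the bound $|\xi_\theta(b,1)P_\Pi|\ge2$ from \eqref{key}, this shows that $W_p$ is a model for every $p\ge2$. Put $\alpha_p=\alpha(W_p)$.

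The variable $t=|P_\Pi\theta|^2$ has density $3(1-t)^2$ on $(0,1)$. By \eqref{key},
\[
\psi_{W_p}(b)=3\int_0^1(4+b^2t)^{p/2}(1-t)^2\,dt .
\]
Let $m(b)$ be the mean of $t$ for the probability density on $(0,1)$ proportional to $(4+b^2t)^{p/2-1}(1-t)^2$. Then \eqref{root} reads
\begin{equation}\label{rootp}
\alpha\,\kappa(\alpha)\,m(\alpha)=4,
\end{equation}
and the condition in \eqref{crit} reads $m(1)>4/7$.

For $b=1$, the variable $s=1-t$ has density proportional to $s^2(5-s)^{p/2-1}$ on $(0,1)$. The same expression on $(0,5)$ is a rescaled beta density with mean $30/(p+6)$. Restriction to $(0,1)$ strictly lowers the mean. Hence
\[
1-m(1)<\frac{30}{p+6}\le\frac37\qquad\text{for }p\ge64,
\]
and Lemma \ref{radial} gives the first assertion. As $p\to\infty$ we have $\alpha_p\to1$, and the density concentrates at $t=1$. Thus $\kappa(\alpha_p)\to4$ by \eqref{rootp}, that is, $p(1-\alpha_p)\to3$. \qed

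\subsection{Stability of the singularity}

Fix a model $W_0\in\mathcal W_p$, and write $\alpha_0=\alpha(W_0)$ and $\xi_0(\theta)=\xi_\theta(\alpha_0,1)$. Let $X$ be the space of equivariant maps in $W^{1,p}(S;\R^5)$. Decompose $z\in X$ as $z=w+sh$, with $s\in\R$ and $\int_Sw\cdot h=0$, and put
\[
v=h+w,\qquad\alpha=\alpha_0+s,\qquad\Xi(z)=\nabla_Sv+\alpha\,v\otimes\theta .
\]
For $W\in\mathcal W_p$, define $F_W:X\to X^*$ by
\begin{equation}\label{FW}
\langle F_W(z),f\rangle=\int_SDW(\Xi(z)):\big(\nabla_Sf-\kappa(\alpha)f\otimes\theta\big).
\end{equation}

Suppose that $z$ is small and $F_W(z)=0$. Averaging over $\Gamma$ shows that \eqref{FW} vanishes for all $f$, equivariant or not. In polar coordinates this says that $u=|x|^\alpha v(\theta)$ solves $\nabla\cdot DW(\nabla u)=0$ away from $0$. Since $\alpha>1-8/p$, we have $u\in W^{1,p}_{\rm loc}(\R^8)$. Cutting off $B_\rho$ costs $O(\rho^{\kappa(\alpha)})$, and $\kappa(\alpha)>0$. So $u$ is a minimizer of $W$ on $\R^8$. It is nonconstant because $v\ne0$ and $\alpha>0$.

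Write $F_0=F_{W_0}$. Then $F_0(0)=0$, and the linearization at $0$ is
\begin{align*}
\langle Lz,f\rangle={}&\int_SD^2W_0(\xi_0)\big[\nabla_Sw+(\alpha_0w+sh)\otimes\theta\big]:\big(\nabla_Sf-\kappa(\alpha_0)f\otimes\theta\big)\\
&-(p-1)s\int_SDW_0(\xi_0):f\otimes\theta .
\end{align*}
As a map from the equivariant subspace of $H^1(S;\R^5)$ to its dual, $L$ is a coercive operator plus a compact one. It is therefore Fredholm of index zero. We call $W_0$ \emph{nondegenerate} if $L$ is injective.

\begin{lemma}[analytic continuation]\label{analytic}
Positive multiples of $|\xi|^2$ are nondegenerate. Let $W^\lambda$, with $\lambda$ in an interval $J$, be models whose degree is analytic in $\lambda$ and which are jointly analytic in $(\lambda,\xi)$ near the matrices $\xi_\theta(b,1)$, $b>0$. If one of them is nondegenerate, then the set of degenerate parameters is locally finite in $J$.
\end{lemma}

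\begin{proof}
For $W_0=|\xi|^2/2$ we have $\alpha_0=2$ and $F_0(z)=-\Delta_Sv-\alpha(\alpha+6)v$. Hence
\[
Lz=-\Delta_Sw-16w-10sh .
\]
If $Lz=0$, testing with $h$ gives $s=0$. Then $w$ is an equivariant spherical harmonic of degree two, orthogonal to $h$. It vanishes by Lemma \ref{hopf}(c).

The root $\alpha(W^\lambda)$ is simple, so it is analytic in $\lambda$. The operators $L$ therefore form an analytic Fredholm family between fixed Hilbert spaces. The analytic Fredholm theorem gives the second assertion.
\end{proof}

\begin{lemma}[stability]\label{stable}
Let $W_0\in\mathcal W_p$ be a nondegenerate model and let $\gamma>0$. Every $W\in\mathcal W_p$ for which $\sup_{|\xi|=1}|W-W_0|$ is small enough has a nonconstant minimizer on $\R^8$ that is homogeneous of some degree $\alpha$ with $|\alpha-\alpha_0|<\gamma$.
\end{lemma}

\begin{proof}
Let $X_n\subset X$ consist of the restrictions of equivariant polynomials of degree at most $n$, and let $X_\infty=X$. The union of the finite-dimensional spaces $X_n$ is dense in $X$. Let $F_W^n:X_n\to X_n^*$ be the restriction of $F_W$.

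\textbf{Step 1.} \emph{Fix $W\in\mathcal W_p$. If $n_j\to\infty$, the sequence $z_j\in X_{n_j}$ is bounded, and $\|F_W^{n_j}(z_j)\|\to0$, then a subsequence converges in $X$ to a zero of $F_W$.}

Let $z_j\rightharpoonup z$. Approximating $z$ strongly by elements of $X_{n_j}$ gives $\langle F_W(z_j),z_j-z\rangle\to0$. Since $z_j\to z$ in $L^p$, it follows that
\[
\int_S\big(DW(\Xi(z_j))-DW(\Xi(z))\big):\big(\Xi(z_j)-\Xi(z)\big)\to0 .
\]
By homogeneity, strict convexity and compactness, for every $\delta>0$,
\[
|\xi-\xi'|^p\le\delta(|\xi|+|\xi'|)^p+C_\delta\big(DW(\xi)-DW(\xi')\big):(\xi-\xi').
\]
Thus $z_j\to z$ in $X$. Continuity of $F_W$ gives $F_W(z)=0$.

\textbf{Step 2.} \emph{There are $\rho_0>0$ and $n_0$ such that $F_0^n(z)\neq0$ whenever $n_0\le n\le\infty$, $z\in X_n$ and $0<\|z\|_X\le\rho_0$.}

Let $\cN(t)=\int_0^t(1+\tau)^{p-2}\tau\,d\tau$. This convex function is comparable to $t^2$ for $t\le1$ and to $t^p$ for $t\ge1$. Put $D(\eta)=DW_0(\xi_0+\eta)-DW_0(\xi_0)$. Uniformly in $\theta$,
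\begin{equation}\label{shift}
D(\eta):\eta\gtrsim\cN(|\eta|),\qquad|D(\eta)|\lesssim\cN'(|\eta|),\qquad
|D(\eta)-D^2W_0(\xi_0)\eta|\lesssim\cN(|\eta|).
\end{equation}
These bounds follow from Taylor's formula for small $\eta$, from homogeneity for large $\eta$, and from strict convexity and compactness in between.

Suppose that $F_0^n(z)=0$ and $\|z\|_X\le1$. Put $\ell=\|z\|_{L^1}$ and $\eta=\Xi(z)-\xi_0$. Then $|s|\lesssim\ell$ and $|\eta-\nabla_Sz|\lesssim|z|+\ell$. Test $F_0(z)-F_0(0)$ with $z$. By \eqref{shift} and Young's inequality $\cN'(a)b\le\delta\cN(a)+C_\delta\cN(b)$,
\[
\int_S\cN(|\nabla_Sz|)\lesssim\int_S\cN(|z|)+\ell^2 .
\]
Let $z_\delta$ be the average of $z\circ R$ over the rotations $R$ within distance $\delta<1$ of the identity. Then $|z_\delta|\le C_\delta\ell$, and Jensen's inequality gives $\int\cN(|z-z_\delta|)\lesssim\delta\int\cN(|\nabla_Sz|)$. Fixing $\delta$ small, we obtain
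\begin{equation}\label{garding}
\int_S\cN(|\nabla_Sz|)+\cN(|z|)\lesssim\ell^2 .
\end{equation}
By \eqref{shift} again,
\begin{equation}\label{taylor}
|\langle F_0(z)-Lz,f\rangle|\lesssim\ell^2\|f\|_{C^1}.
\end{equation}

If the claim is false, there are nonzero zeros $z_j\to0$ of $F_0^{n_j}$ with $n_j\to\infty$. By \eqref{garding}, $\nabla_Sz_j/\ell_j$ is bounded in $L^2$ on $\{|\nabla_Sz_j|\le1\}$ and tends to zero in $L^1$ on the complement. A subsequence of $z_j/\ell_j$ therefore converges in $L^1$ to an equivariant $z_\infty\in H^1$ with $\|z_\infty\|_{L^1}=1$. By \eqref{taylor}, $\langle Lz_\infty,f\rangle=0$ for every equivariant polynomial $f$. This contradicts nondegeneracy.

The same compactness argument, using G\aa rding's inequality for $L$, shows that $L:X_n\to X_n^*$ is injective for all large $n$.

\textbf{Step 3.} Fix $\rho\le\rho_0$. By Step 2, the Brouwer degree of $F_0^n$ on $\{z\in X_n:\|z\|_X<\rho\}$ is $\pm1$ for large finite $n$. By Steps 1 and 2, there is $c>0$ such that $\|F_0^n\|\ge c$ on the boundary of this ball for all large $n$.

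If $W$ is close to $W_0$, then $\sup_{|\xi|=1}|DW-DW_0|$ is small. By homogeneity, $\|F_W-F_0\|_{X^*}<c$ on the closed ball of radius $\rho$. Thus $F_W^n$ has a zero in that ball for all large $n$. Step 1 yields a zero of $F_W$ with $\|z\|_X\le\rho$. For $\rho$ small, the discussion after \eqref{FW} gives the required minimizer.
\end{proof}

\section{The $p$-Laplace system}\label{s4}

We work on the torus $\R^8/\Lambda$ with normalized volume. Let $\Pi_1,\dots,\Pi_M$ be distinct rational $2$-planes, with projections $P_k$, and let $m_k>0$. Each $\Pi_k$ projects to a closed $2$-dimensional subtorus. For small $r$, let $U_k$ be its tubular neighbourhood of radius $c_kr$, where $c_k$ is chosen so that $|U_k|=m_kr^6$. Put $U=\bigcup_kU_k$.

\begin{lemma}[thin plates]\label{plates}
Let $0\le a_r\le1$, with $a_r=1$ on $U$ and $\int a_r\le|U|+O(r^7)$. Then
\[
\lim_{r\to0}\ r^{-6}\inf_\chi\int_{\R^8/\Lambda}a_r|\xi+\nabla\chi|^p=\sum_km_k|\xi P_k|^p .
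\]
\end{lemma}

\begin{proof}
Denote the right-hand side by $\Sigma$. Two distinct subtori meet in dimension at most one. Hence the tubes of doubled radii overlap in a set of volume $O(r^7)$.

Let $\nu_k(y)\in\Pi_k^\perp$ be the normal displacement of $y$ from the $k$th subtorus. Let $\chi_k=-\xi\nu_k$ on $U_k$, cut off inside the doubled tube so that $|\nabla\chi_k|\lesssim|\xi|$. For $\chi=\sum\chi_k$ we have $\xi+\nabla\chi=\xi P_k$ on $U_k$ outside the overlaps. So the infimum is at most $r^6\Sigma+O(r^7)$.

For the lower bound, put $\sigma=\sum_k1_{U_k}|\xi P_k|^{p-2}\xi P_k$. Since $U_k$ is invariant under translations along $\Pi_k$, we have $\int\sigma:\nabla\chi=0$ for every $\chi$. Therefore
\[
r^6\Sigma=\int\sigma:(\xi+\nabla\chi)\le\|\sigma\|_{L^{p'}}\Big(\int a_r|\xi+\nabla\chi|^p\Big)^{1/p}.
\]
Finally, $\int|\sigma|^{p'}=r^6\Sigma+O(r^7)$.
\end{proof}

\noindent\textbf{The proof of Theorem \ref{T1}.}
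The models $W_p$, $p\ge2$, form an analytic family with $W_2=|\xi|^2/4$. By Lemma \ref{analytic}, the set $\mathcal E_1$ of degenerate $p\ge64$ is locally finite. Put $\beta_p=1-\alpha_p$, and fix $p\in[64,\infty)\setminus\mathcal E_1$ and $\beta<\beta_p$. By Lemmas \ref{stable} and \ref{transfer}, it suffices to approximate $W_p$ by positive multiples of effective integrands of $\Gamma$-invariant media of the two stated kinds. These integrands belong to $\mathcal W_p$ by Lemma \ref{basic}.

Approximate \eqref{Wp} by a finite sum, replace its planes by nearby rational planes, and average over $\Gamma$. This gives a sum $\sum m_k|\xi P_k|^p$, arbitrarily close to $W_p$, whose planes and weights are permuted by $\Gamma$. The corresponding set $U$ is $\Gamma$-invariant.

Let $Z\subset\R^8$ be the union of the lift of $\overline U$ and the boundaries of the Voronoi cells of $\Lambda$. It is closed, connected, and invariant under $\Lambda$ and $\Gamma$. Its volume in the torus is $|U|$. Choose a smooth $\eta:\R^8\to[0,1]$ with the same invariances, vanishing near $Z$, such that $\{\eta<1\}$ has volume at most $|U|+r^7$.

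For the weighted system, take $a=1-(1-r^7)\eta$. For the perforated domain, take a regular value $t\in(0,1)$ of $\eta$, and let $\omega$ be the component of $\{\eta<t\}$ containing $Z$. Then $\omega$ is smooth, connected and invariant. In each Voronoi cell its complement is a compact subset of the interior with finitely many components. So $\omega$ is a regular reference domain.

Both $a$ and $1_\omega$ satisfy the hypotheses of Lemma \ref{plates}. Taking $r$ small completes the proof. \qed

\section{Systems with quadratic and general growth}\label{s5}

Let $\mathcal Q=\{Q_\theta:\theta\in S\}$. On $\R^{5\times8}$, define a convex set and a norm by
\[
K=\{\xi:|\xi P_\Pi|\le1\text{ for all }\Pi\in\mathcal P\},\qquad
\|\xi\|_*=\inf\Big\{\sum_i|z_i|:\ \xi=\sum_iz_iQ_i,\ Q_i\in\mathcal Q\Big\}.
\]
The dual norm is $\max_{Q\in\mathcal Q}|\sigma Q|$. With $\dist_*$ denoting distance in $\|\cdot\|_*$, put
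\begin{equation}\label{V}
V_p(\xi)=\int_{\R}e^{-ps}\dist_*(e^s\xi,K)\,ds=\int_0^\infty\dist_*(\xi,tK)\,t^{p-2}\,dt .
\end{equation}
This function is finite, convex, $p$-homogeneous, and invariant under $O(5)$ and $G$.

\begin{lemma}[radial stiffness for every exponent]\label{ideal}
For every $p>1$, $\psi_{V_p}$ is differentiable at $1$, and $5\psi_{V_p}'(1)=p\,\psi_{V_p}(1)>0$.
\end{lemma}

\begin{proof}
By \eqref{key}, $\xi_\theta(b,c)\in K$ if and only if $b^2+4c^2\le1$. We claim that
\[
\|\xi_\theta(b,c)\|_*=|b|+4|c| .
\]
The upper bound follows from $\xi=\xi Q_\theta+\xi(I-Q_\theta)$, since $I-Q_\theta\in\mathcal Q$. For the lower bound, take $\sigma=\xi_\theta(\pm1,\pm\frac14)$. For $Q\in\mathcal Q$ we have $\tr(QQ_\theta)=4|Q\theta|^2$, so Lemma \ref{hopf}(a) gives $|\sigma Q|=1$. Also $\sigma:\xi_\theta(b,c)=\pm b\pm4c$. This proves the claim.

Averaging over the stabilizer of $\theta$ preserves $K$ and does not increase $\|\cdot\|_*$. By Lemma \ref{hopf}(b), $\dist_*(\xi_\theta(b,c),tK)$ is therefore the distance from $(b,c)$ to the ellipse $\{b^2+4c^2\le t^2\}$ in the norm $|b|+4|c|$. On this ellipse, $b+4c$ attains its maximum $\sqrt5\,t$ at $(t,t)/\sqrt5$. So for each $t\ne\sqrt5$ the distance equals $(b+4c-\sqrt5\,t)_+$ near $(b,c)=(1,1)$. Dominated convergence gives
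\[
\psi_{V_p}'(1)=\int_0^{\sqrt5}t^{p-2}dt,\qquad
\psi_{V_p}(1)=\int_0^{\sqrt5}(5-\sqrt5\,t)\,t^{p-2}dt=\frac5p\,\psi'_{V_p}(1).\qedhere
\]
\end{proof}

Since $8>5$, the function $V_p$ satisfies the strict inequality in \eqref{crit}. We now replace it by a nondegenerate model and approximate that model by effective integrands.

\medskip
\noindent\textbf{The proof of Theorem \ref{T2}.}
Fix a compact interval $J\subset(1,\infty)$ containing $2$. It suffices to prove the conclusion for $p=2$ and for all but finitely many $p\in J$.

\textbf{Step 1: finite networks.} Take projections $P_1,\dots,P_M$ onto planes of $\mathcal P$ that together span $\R^8$. Take $Q_1,\dots,Q_M\in\mathcal Q$ with $Q_1+Q_2=I$. For convex increasing $\phi_1,\phi_2$ vanishing at $0$, define
\begin{equation}\label{net}
H[\phi_1,\phi_2](\xi)=\min_{z_1,\dots,z_M\in\R^{5\times8}}
\Big\{\sum_k\phi_1\Big(\Big|\Big(\xi-\sum_iz_iQ_i\Big)P_k\Big|\Big)+\sum_i\phi_2(|z_i|)\Big\}.
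\end{equation}
Testing with $z=0$, and with $z=(\xi,\xi,0,\dots,0)$, gives
\begin{equation}\label{netbound}
0\le H[\phi_1,\phi_2](\xi)\le\min\{M\phi_1(|\xi|),\,2\phi_2(|\xi|)\}.
\end{equation}
By convexity of $\phi_2$, minimizers satisfy $|z_i|\le2|\xi|$.

Let $q$ be so large that $J\subset(q',q)$, where $q'=q/(q-1)$. Put
\[
H=H[t^q/q,\ t^{q'}/q'],\qquad V_p^H(\xi)=\int_\R e^{-ps}H(e^s\xi)\,ds .
\]
The integral converges by \eqref{netbound}. The function $H$ is convex and is touched from above at each point by a $C^1$ function. Hence $H$ and $V_p^H$ are $C^1$.

As $q\to\infty$, $H$ converges to the distance function built from the finite families $P_k,Q_i$. As these families become dense in $\mathcal P$ and $\mathcal Q$, that function converges to $\dist_*(\cdot,K)$. In the first limit the tails of the integral are controlled by \eqref{netbound}, and in the second by $2|\xi|1_{\{|\xi|>1\}}$. So we can make $V_p^H$ as close to $V_p$ as we wish, uniformly for $|\xi|=1$ and $p\in J$.

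\textbf{Step 2: a nondegenerate model.} Let $g$ be uniformly distributed in $G$. Let $Z$ be an independent $8\times8$ matrix with independent standard Gaussian entries. For $\delta>0$ and $0\le\lambda<1$, define
\begin{equation}\label{model}
W_{p,\lambda}(\xi)=(1-\lambda)|\xi|^p+\lambda\,\mathbb E\,V_p^H\big(\xi g(I+\delta Z)\big).
\end{equation}
This function belongs to $\mathcal W_p$ and is $G$-invariant. Given $g$, the matrix $\xi g(I+\delta Z)$ is Gaussian, with mean $\xi g$ and independent columns of covariance $\delta^2\xi\xi^T$. When $\xi$ has rank five, its density is analytic in $\xi$. Also $V_p^H$ is holomorphic in $p$ for $q'<\operatorname{Re}p<q$, with polynomial growth in $\xi$. Thus \eqref{model} is jointly analytic in $(p,\lambda,\xi)$ near matrices of rank five. These include $\xi_\theta(b,1)$ for $b>0$. The first term makes the Hessian positive definite, so $W_{p,\lambda}$ is a model.

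Make the approximation in Step 1 fine enough, and fix $\delta$ small. By Lemma \ref{ideal}, convergence of gradients and compactness of $J$, the inequality in \eqref{crit} holds for all $p\in J$ and all $\lambda$ close to $1$. For these parameters $\alpha(W_{p,\lambda})<1$.

Since $W_{2,0}=|\xi|^2$, Lemma \ref{analytic} lets us fix such a $\lambda$ with $W_{2,\lambda}$ nondegenerate. A second application shows that $W_{p,\lambda}$ is nondegenerate for all but finitely many $p\in J$. Fix one such $p$, possibly $p=2$, and put $W_0=W_{p,\lambda}$.

\textbf{Step 3: replacing the powers by admissible functions.} Let $a=q-p>0$ and $b=p-q'>0$. For large $R$, define continuous piecewise linear functions $\ell_1,\ell_2$ as follows.
\begin{itemize}
\item On $[-R,R]$, put $\ell_1(s)=as$ and $\ell_2(s)=-bs$.
\item Next keep $\ell_2=-bR$, and decrease $\ell_1$ with slope $-b$ until it reaches $-aR$.
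\item Then keep $\ell_1=-aR$, and increase $\ell_2$ with slope $a$ until it reaches $bR$.
\end{itemize}
Both functions have now returned to their initial values. Extend them periodically, with period $T=O(R)$, and define
\[
\phi_i(0)=0,\qquad\phi_i'(t)=t^{p-1}e^{\ell_i(\log t)} .
\]
Since $q'-1\le p-1+\ell_i'\le q-1$, each $\phi_i$ is admissible and satisfies \eqref{logper}. On $[e^{-R},e^R]$ we have $\phi_1'=t^{q-1}$ and $\phi_2'=t^{q'-1}$. Hence $H_R=H[\phi_1,\phi_2]$ converges to $H$ as $R\to\infty$. Put
\[
V^R(\xi)=\int_{-R}^{T-R}e^{-ps}H_R(e^s\xi)\,ds .
\]
The integrand is $T$-periodic in $s$, so $V^R$ is $p$-homogeneous. For $|\xi|=1$, \eqref{netbound} and $\phi_i(t)\le t\phi_i'(t)$ bound the integrand by $Me^{\min\{\ell_1,\ell_2\}(s)}$. With $c=\min\{a,b\}$, this is at most $Me^{-c|s|}$ on $[-R,R]$, and at most $Me^{-cR}$ on the rest of the period. Therefore $V^R\to V_p^H$.

\textbf{Step 4: conclusion.} Let $W^R$ be given by \eqref{model} with $V^R$ in place of $V_p^H$. Then $W^R\to W_0$ and $(W^R)^\sharp=W^R$.

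For invertible $B$, replace $\xi$ by $\xi B$ in the braces in \eqref{net}. The resulting function of $(\xi,z_1,\dots,z_M)$ is positive away from $0$. It belongs to $\cR_{8+8M}$ by Lemma \ref{closure}(a) and (c). By part (b) and restriction, $\xi\mapsto H_R(\xi B)$ belongs to $\cR_8$. By part (a), $W^R\in\cR_8$.

Lemma \ref{closure}(d) now gives admissible functions $\phi$ of the form \eqref{form} for which $\hW_\phi|_8\in\mathcal W_p$ is arbitrarily close to $W_0$. Since $W_0$ is nondegenerate and $\alpha(W_0)<1$, Lemmas \ref{stable} and \ref{transfer} complete the proof. \qed

\section{Proofs of lemmas stated in Preliminaries}\label{s6}

\noindent\textbf{The proof of Lemma \ref{basic}.}
The minimum in \eqref{cell} is attained, by Poincar\'e's inequality. Let $\zeta_\xi=\xi+\nabla\chi_\xi$ be the optimal field. If $\zeta_\xi=\zeta_{\xi'}$, then $(\xi-\xi')y$ plus a periodic map is constant on the connected set $\omega$, so $\xi=\xi'$. This gives strict convexity. For $\phi=t^p$, homogeneity then gives comparability with $|\xi|^p$, and the general case follows from \eqref{a2}. The differentiable function $\eta\mapsto\int\phi(y,|\zeta_\xi+\eta|)$ touches the convex function $\hW(\xi+\eta)$ from above at $\eta=0$. So $\hW$ is $C^1$.

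By convexity and averaging over translates, the cell energy per unit volume is unchanged on passing to a sublattice of periods. The invariances follow by a change of variables.

For the last assertion, let $\zeta_j$ be the optimal field for $\phi_j$; these fields are bounded in $L^p$. Convexity and the cell equation for $\zeta_\xi$ give
\[
0\ge\hW_{\phi_j}(\xi)-\int\phi_j(y,|\zeta_\xi|)\ge\int\big(A_j(y,\zeta_\xi)-A(y,\zeta_\xi)\big):(\zeta_j-\zeta_\xi).
\]
By dominated convergence, $A_j(\cdot,\zeta_\xi)\to A(\cdot,\zeta_\xi)$ in $L^{p'}$ and $\int\phi_j(y,|\zeta_\xi|)\to\hW_\phi(\xi)$. \qed

\medskip
\noindent\textbf{The proof of Lemma \ref{transfer}.}
Regard the minimizer $u$ as a function on $\R^d$, independent of the last $d-8$ variables. It is a minimizer of $\hW$, homogeneous of degree $\alpha$. Let $u_\e$ minimize the oscillating energy in $B_3$ with boundary values $u$, after the holes within distance $\e$ of $\partial B_3$ have been filled. For small $\e$, it solves \eqref{pde}.

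Extend $u_\e$ into each remaining hole. The extensions are bounded in $u+W_0^{1,p}(B_3)$. By the homogenization theorem and strict convexity, they converge weakly to $u$. If \eqref{est} held, the $\Gamma$-liminf inequality on $B_r$ would give
\[
r^{d+p(\alpha-1)}\lesssim\int_{B_r}\hW(\nabla u)\le\liminf_{\e\to0}\int_{B_r^\e}\phi(x/\e,|\nabla u_\e|)\lesssim r^{d-p\beta}
\]
for all $r\le1/2$. This forces $\beta\ge1-\alpha$. \qed

\medskip
\noindent\textbf{The proof of Lemma \ref{hopf}.}
For $w=(w_0,w')\in\R\times\HH$, put
\[
M_w=\begin{pmatrix}w_0&w'\\ \bar w'&-w_0\end{pmatrix}.
\]
These are all the traceless Hermitian quaternionic $2\times2$ matrices. They satisfy
\[
M_w^2=|w|^2I,\qquad\langle M_wx,x\rangle=w\cdot h(x),\qquad M_{h(x)}=2xx^*-|x|^2I .
\]
Define $\varrho$ by $gM_wg^{-1}=M_{\varrho(g)w}$, as real linear maps of $\R^8$. Right multiplications commute with $M_w$, so $\varrho$ is trivial on them. The middle identity gives $h(gx)=\varrho(g)h(x)$.

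(a) By equivariance we may take $\theta=(1,0)$. There $h=(1,0)$, and $\nabla_Sh$ maps $(y_1,y_2)$ to $(0,2\bar y_2)$. This gives the first formula. For the plane $\Pi=\R^2\subset\HH^2$ and any $\theta$, we have $\tr(P_\Pi Q_\theta)=|\theta_1|^2+|\theta_2|^2=1$. By invariance this holds for all $\Pi\in\mathcal P$, and \eqref{key} follows.

(b) The stabilizer of $(1,0)$ acts by $(x_1,x_2)\mapsto(ax_1\bar a,\,a'x_2\bar a)$, where $a,a'$ are unit quaternions. Under it, $\R^8=\R\oplus\operatorname{Im}\HH\oplus\HH$ and $\R^5=\R\oplus\HH$. All these summands are absolutely irreducible. By Schur's lemma, the equivariant linear maps form a space of dimension at most two. The matrices $\xi_\theta(b,c)$ fill it.

(c) Let $M_0,\dots,M_4$ correspond to the standard basis of $\R^5$. For $|w|=1$ we have $M_w\in Sp(2)$ and $\varrho(M_w)=2w\otimes w-I$. Let $\Gamma$ be generated by the $M_j$, the right multiplications by $\mathbf i$ and $\mathbf j$, and
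\[
g_0=\tfrac14(M_0-M_1)(M_1-M_2)(M_2-M_3)(M_3-M_4)\in Sp(2).
\]
All generators are rational. The matrix $\varrho(g_0)$ is a product of four adjacent transpositions, and is a $5$-cycle. So $\varrho(\Gamma)$ consists of signed permutations. The kernel of $\varrho$ on $Sp(2)$ is $\{\pm I\}$, and the right multiplications generate a finite group commuting with $Sp(2)$. Hence $\Gamma$ is finite.

Each component of $v$ is given by a traceless symmetric matrix commuting with right multiplication by $\mathbf i$ and $\mathbf j$. Such a matrix is some $M_w$. Thus $v=Bh$ for a $5\times5$ matrix $B$ commuting with $\varrho(\Gamma)$. Commutation with the $\varrho(M_j)$ makes $B$ diagonal. Commutation with $\varrho(g_0)$ makes it scalar. \qed

\medskip
\noindent\textbf{The proof of Lemma \ref{radial}.}
Put $\Psi(b,c)=W(\xi_\theta(b,c))$. It is strictly convex, and it is even in each variable by $O(5)$-invariance. So $\Psi_b,\Psi_c>0$ for $b,c>0$. By Lemma \ref{hopf}(b) and $|\nabla_Sh|^2=16$,
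\[
DW(\xi_\theta(b,c))=\xi_\theta\big(\Psi_b,\Psi_c/16\big).
\]
Since $\Delta_Sh=-16h$, the map $u=|x|^\alpha h(\theta)$ satisfies, away from $0$,
\[
\nabla\cdot DW(\nabla u)=|x|^{\kappa(\alpha)-8}\,\Theta(\alpha)\,h(\theta),\qquad
\Theta(\alpha)=\kappa(\alpha)\Psi_b(\alpha,1)-\Psi_c(\alpha,1).
\]
Euler's identity gives
\[
\Theta=(8+p(\alpha-1))\psi_W'-p\psi_W,\qquad\Theta'=(8+p(\alpha-1))\psi_W'' .
\]
At $\alpha=\max\{0,1-8/p\}$ we have $\Theta=-p\psi_W<0$, and beyond that point $\Theta'>0$. Also $\alpha^{-p}\Theta\to p(p-1)\Psi(1,0)>0$ as $\alpha\to\infty$. This proves the assertions about the root, and \eqref{crit}.

At the root, $\kappa(\alpha)=\Psi_c/\Psi_b>0$. Since $u\in W^{1,p}_{\rm loc}$ and cutting off $B_\rho$ costs $O(\rho^{\kappa(\alpha)})$, the equation holds across the origin. \qed

\medskip
\noindent\textbf{The proof of Lemma \ref{closure}.}
Let $\phi(y,\zeta,t)$ be admissible on $\R^d\times\R^l$, and let $\hW_n$ be the effective integrand of $\phi(ny,\zeta,t)$. We first show that
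\begin{equation}\label{parallel}
\hW_n|_d\longrightarrow\int_{\mathbb T^l}\hW_{\phi(\cdot,\zeta,\cdot)}\,d\zeta\qquad\text{as }n\to\infty .
\end{equation}
Discarding the $\zeta$-derivatives of the corrector gives the lower bound for every $n$. For the upper bound, use $n^{-1}\chi(ny,\zeta)$ with $\chi$ smooth. Its $\zeta$-derivatives tend to zero, and smooth maps are dense in $L^p(\mathbb T^l;W^{1,p}(\mathbb T^d))$.

(a) Adding a variable on which $\phi$ does not depend leaves $\hW|_k$ unchanged, so two media may be taken in the same dimension. Their convex combinations are obtained from \eqref{parallel}, with $\phi$ piecewise constant in $\zeta$. Multiplication by a positive constant preserves admissibility.

(b) By positivity and \eqref{logper}, the approximants of $W$ are eventually bounded below by $c|\xi|^p$. The minimizing $z$ are therefore bounded, and the operation is continuous in $W$ and $E$. So we may assume that $W=\hW_\phi|_k$ and that $E\ne\{0\}$ is rational.

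Let $U\subset\mathbb T^d$ be a thin tube around the subtorus determined by $E^\perp\subset\R^d$. Let $a=1$ on $U$ and $a=\delta$ elsewhere. Apply the homogenization theorem on $U$ and on its complement. As $n\to\infty$, the effective integrand of $a(y)\phi(ny,t)$ tends to
\[
\min_\chi\int_{\mathbb T^d}a\,\hW_\phi(\xi+\nabla\chi).
\]
The mean of $\nabla\chi$ over $U$ lies in $\R^5\otimes E$. By Jensen's inequality, the minimum is at least $|U|\min_z\hW_\phi(\xi+z)$. A corrector whose gradient equals the optimal $z$ on $U$, cut off outside $U$, attains this value up to $O(\delta)$. Divide by $|U|$ and let $\delta\to0$.

(c) After replacing $\phi(t)$ by $\phi(\lambda t)$ and $B$ by $B/\lambda$, we may assume $C=BB^T\le I$. Then
\[
P=\begin{pmatrix}C&\sqrt{C-C^2}\\ \sqrt{C-C^2}&I-C\end{pmatrix}
\]
is an orthogonal projection of $\R^{2k}$. Apply (b) to $\phi(|\cdot|)\in\cR_{2k}$ with $E=\ker P$. This shows that $\eta\mapsto\phi(|\eta P|)$ belongs to $\cR_{2k}$. Now restrict, using $|(\xi,0)P|=|\xi B|$.

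(d) We may assume $W=\hW_{\phi_0}|_8$, with $\phi_0$ defined on $\R^{d_0}$. Let $\Gamma$ act on the first eight coordinates of $\R^{d_0}$. Choose an integer $n_0\ge1$ such that all matrices $n_0g$, $g\in\Gamma$, are integral. The group $\Gamma$ acts freely on $\R^8/\Lambda$ off a null set; let $\vartheta$ be the indicator function of a fundamental domain. For $(y,\zeta,\tau)\in\R^{d_0}\times\R^8\times\R$, put
\[
\phi_n(y,\zeta,\tau,t)=\sum_{g\in\Gamma}\vartheta(g\zeta)\,e^{-pT\tau}\phi_0\big(nn_0gy,\ e^{T\tau}t\big).
\]
This function is admissible; its periodicity in $\tau$ follows from \eqref{logper}. By \eqref{parallel}, $\hW_{\phi_n}|_8\to W^\sharp$. Moreover, $\phi_n$ is invariant under $(y,\zeta)\mapsto(gy,g\zeta)$ for $g\in\Gamma$, and
\[
\phi_n(y,\zeta,\tau,\lambda t)=\lambda^p\phi_n\big(y,\zeta,\tau+T^{-1}\log\lambda,\ t\big),\qquad\lambda>0 .
\]
Mollification in $(y,\zeta,\tau)$ with a radial kernel preserves admissibility and both symmetries. By Lemma \ref{basic}, it changes the effective integrand as little as we wish.

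The mollified function $\phi$ has the form \eqref{form}, with $\Phi=\phi(\cdot,1)$. Translations do not change \eqref{cell}, so the second symmetry makes $\hW_\phi$ exactly $p$-homogeneous. The first makes $\hW_\phi|_8$ invariant under $\Gamma$. By Lemma \ref{basic}, $\hW_\phi|_8\in\mathcal W_p$. \qed

\end{document}
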